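\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title[Low complexity and discrete spectrum]{A short proof that low complexity
forces discrete spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p(n)$ be the word complexity of an infinite transitive subshift, and let
$C=\limsup p(n)/n$. Creutz and Pavlov proved that $C<\frac43$ forces discrete
spectrum, and later reached the optimal bound $C<\frac32$. Both proofs classify
the substitutions which can generate such a subshift. We give a short,
self-contained proof for the whole range $C<\frac32$, including unique
ergodicity, which needs no such classification. It rests on one observation:
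when $p(n+1)-p(n)=1$, the number $p(n+1)-n$ measures exactly how far the two
return words of the right-special word of length $n$ are from commuting.
\end{abstract}

\maketitle

\section*{Introduction}

A \textbf{subshift} is a closed set $X\subset\mathcal A^{\mathbb Z}$, with
$\mathcal A$ finite, which is invariant under the left shift $\sigma$. Its
\textbf{word complexity} $p(n)$ counts the words of length $n$ seen in its
points, and we write $C=\limsup p(n)/n$. By the theorem of Morse and Hedlund
\cite{MH}, every infinite subshift has $C\ge1$. The value $1$ is attained by the
Sturmian codings of irrational rotations, and one may ask how large $C$ must be
before a subshift can be, measurably, anything other than a rotation. An
invariant probability measure $\mu$ has \textbf{discrete spectrum} if the
eigenfunctions of $\sigma$ span a dense subspace of $L^2(\mu)$. For ergodic
$\mu$, this says that the system is isomorphic to a rotation of a compact
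abelian group \cite{HvN}.

Creutz and Pavlov \cite{CP1} obtained unique ergodicity and discrete spectrum
for infinite transitive subshifts with $C<\frac43$, and built a weakly mixing
example with $C=\frac32$. In \cite{CP2} they closed the gap for minimal
subshifts, and also described the rotation. The proof in \cite{CP1} finds a
sequence of substitutions generating $X$, restricts their parameters and which
of them may follow which, and then estimates lengths and mismatches case by
case. Above $\frac43$, further substitutions have to be considered. The purpose
of this paper is to prove the following directly.

\begin{maintheorem}
Let $X$ be an infinite transitive subshift with $\limsup p(n)/n<\frac32$. Then
every invariant measure on $X$ has discrete spectrum, and $X$ is uniquely
ergodic unless it is heteroclinic.
\end{maintheorem}

Here $X$ is \textbf{transitive} if some orbit $\{\sigma^tx\}_{t\in\mathbb Z}$ is
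dense. It is \textbf{heteroclinic} if it is the orbit closure of a sequence
whose left and right tails are eventually periodic and follow two different
periodic orbits. Such a subshift has exactly two ergodic measures, so the
exception is unavoidable. It must also be understood in the statement of
\cite{CP1}, since the orbit closure of $\ldots000111\ldots$ has $p(n)=n+1$. It
does not arise when $X$ is minimal or has a dense forward orbit.

The proof looks only at the lengths $n$ with $p(n+1)-p(n)=1$. At such a length
every point of $X$ is a concatenation of two words $u,v$, and the last
disagreement between $uv$ and $vu$ is at position exactly $p(n+1)-n$
(Lemma~\ref{suffix}). Comparing this with the same fact for the next pair
$u',v'$, and using $C<\frac32$, leaves only one possibility up to symmetry:
\[
u'v'=uv^ay,\qquad v'u'=v^auy
\]
for some integer $a\ge1$ and word $y$. So the number of disagreements is
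multiplied by at most $a$. When $a\ge2$, a lower bound for $|u|$ and $|v|$ is
multiplied by at least $\lambda a$, where $\lambda>1$ is fixed. When $a=1$, the
errors telescope. We never need to determine $u'$ and $v'$ when $a\ge2$.

Several ingredients come from earlier work. The idea of counting the mismatches
between $uv^a$ and $v^au$, bounding them by a product of the numbers $a$, and
adding up the resulting almost periods is that of Creutz and Pavlov \cite{CP1}.
The recursion for $p(n+1)-n$ in Proposition~\ref{step} corresponds to the
complexity formula which they derive from their substitutions; here the
deduction runs the other way. Rauzy graphs with two cycles are a standard tool
\cite{AR,Ab,He}, as are return words \cite{Du}. Inequalities similar to
Lemma~\ref{gap} appear in \cite{CP1} and \cite{BKK}, and Lemma~\ref{connected}
is a count of the kind made by Ormes and Pavlov \cite{OP}. For minimal subshifts
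with $C<3$, unique ergodicity is a theorem of Boshernitzan \cite{Bo}. None of
these results is assumed below. We use only the two classical facts stated at
the start of Section~\ref{defs}.

\section{Definitions and preliminaries}\label{defs}

A \textbf{word of $X$} is a finite word occurring in some point of $X$. We write
$|z|$ for the length of a word $z$, and $[z]$ for the set of $x\in X$ with
$x_0\cdots x_{|z|-1}=z$. For words $y,z$ of equal length, $H(y,z)$ is the number
of positions at which they differ. The two facts we use are these.

\begin{itemize}
\item (Morse--Hedlund \cite{MH}.) An infinite subshift has $p(n+1)>p(n)\ge n+1$
for all $n\ge1$. A one-sided sequence which is not eventually periodic contains
at least $n+1$ words of length $n$.
\item (Compactness criterion; see \cite[Chapter 16]{EFHN}.) If $\mu$ is
invariant, $f\in L^2(\mu)$, and $\{f\circ\sigma^t:t\ge0\}$ is totally bounded in
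$L^2(\mu)$, then $f$ lies in the closed span of the eigenfunctions.
\end{itemize}

The \textbf{Rauzy graph} $G_n$ has the words of $X$ of length $n$ as vertices
and those of length $n+1$ as edges. An edge leads from its prefix to its suffix,
and is labelled by its last letter. Every point of $X$ is the label of a
bi-infinite path in $G_n$. A vertex with more than one outgoing edge is
\textbf{right-special}. A suffix of a right-special word is right-special.

\begin{lemma}\label{connected}
If $X$ is transitive and $C<2$, then either $X$ is heteroclinic or all of its
Rauzy graphs are strongly connected.
\end{lemma}

\begin{proof}
Let $x$ have dense orbit, and suppose that $G_m$ is not strongly connected.
Choose a word $z$ of length $m$ occurring infinitely often in the left half of
$x$. Then $z$ has a last occurrence in $x$, since otherwise every vertex of
$G_m$ would lie on a closed path through $z$. For $n\ge m$, the $n-m+1$ windows
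of length $n$ containing this occurrence show distinct words, because the
rightmost $z$ is in a different place in each. If the tail of $x$ after the last
$z$ were not eventually periodic, it would supply $n+1$ further words, giving
$C\ge2$. So the right tail of $x$ is eventually periodic, and by symmetry so is
the left tail. The two periodic orbits differ, since only one contains $z$.
\end{proof}

Now assume that the Rauzy graphs of $X$ are strongly connected. Call a length
$n$ \textbf{simple} if $p(n+1)-p(n)=1$. Then $G_n$ has a unique right-special
vertex $w$, and $w$ has two outgoing edges. A path starting along either edge is
forced until it comes back to $w$. By strong connectivity it does come back,
without repeating a vertex on the way, and the two resulting cycles cover all
edges of $G_n$. Their labels $u$ and $v$ are the \textbf{return words} of $w$.

The words $u$ and $v$ begin with different letters and have length at most
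$p(n)$. In each of $wu$ and $wv$, the word $w$ occurs as a prefix, as a suffix,
and nowhere else. Cutting a point of $X$ just after each occurrence of $w$
divides it into \textbf{blocks}, each equal to $u$ or $v$.

Finally, the \textbf{excess} at length $n$ is $e(n)=p(n+1)-n$. If $X$ is
infinite, then $e(n)\ge2$, and the increment $e(n)-e(n-1)=p(n+1)-p(n)-1$ is $0$
when $n$ is simple and at least $1$ otherwise.

\section{Structure of return words when $C<3/2$}\label{structure}

In this section $X$ is infinite, its Rauzy graphs are strongly connected, and
$C<\frac32$. Fix $\lambda\in(1,\frac76]$ with $(1+\lambda)(C-1)<1$. Since $C<2$,
there are infinitely many simple lengths. Choose one, $n_0$, so large that
\begin{equation}\label{hyp}
(1+\lambda)\,e(n)\le n-1\qquad\text{for all }n\ge n_0,
\end{equation}
and let $n_0<n_1<\cdots$ be all the simple lengths from $n_0$ on. At
\textbf{level} $k$ we have the right-special word $w_k$ of length $n_k$, its
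return words $u_k,v_k$, and the excess $e_k=e(n_k)$. By uniqueness, $w_k$ is a
suffix of $w_{k+1}$. When $k$ is fixed we drop the subscript, and mark the
objects of level $k+1$ with a prime.

\begin{proposition}\label{step}
For each $k$ there are an integer $a=a_k\ge1$ and a possibly empty word $y$ such
that, with the two return words at each of the levels $k$ and $k+1$ named in a
suitable order,
\begin{equation}\label{comm}
u'v'=uv^ay,\qquad v'u'=v^auy,\qquad e'=e+(a-1)|v|.
\end{equation}
Furthermore:
\begin{enumerate}
\item[(i)] $u'$ and $v'$ are concatenations of $u$ and $v$, and the $2\times2$
matrix counting the copies of $u$ and $v$ in them has determinant $a$;
\item[(ii)] if $a=1$, then $(u',v')$ is $(u,v)$ or $(uv,v)$;
\item[(iii)] if $a\ge2$, then $|u'|\ge|u|$ and $|v'|\ge|u|$.
\end{enumerate}
\end{proposition}

The suitable order may change from one step to the next. This is harmless, as
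every quantity that we carry between steps is symmetric in $u$ and $v$. The
proof needs two lemmas.

\begin{lemma}\label{suffix}
At every level, $|u|+|v|\ge n+e$. Read from the right, the words $wu$ and $wv$
agree for exactly $|u|+|v|-e$ letters, and then have different letters.
\end{lemma}

\begin{proof}
The two cycles of $G_n$ leave $w$ by different edges, and once they meet they
stay together until $w$. So the edges they share are their last $h$ edges, for
some $0\le h<\min(|u|,|v|)$. Counting the edges of $G_n$ gives
$|u|+|v|-h=p(n+1)=n+e$. The two edges just before the shared part are distinct
and end at the same vertex, so as words they differ exactly in their first
letters. Hence $wu$ and $wv$ agree in their last $n+h=|u|+|v|-e$ letters and
differ in the preceding one.
\end{proof}

\begin{lemma}\label{gap}
For consecutive levels,
\[
n'-n-1\le e'-e,\qquad \lambda e'+2e\le|u|+|v|,\qquad
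|u'|+|v'|\le6(|u|+|v|).
\]
\end{lemma}

\begin{proof}
The first inequality holds because no length strictly between $n$ and $n'$ is
simple. With \eqref{hyp} it gives $(1+\lambda)e'\le n'-1\le n+e'-e$, that is,
$\lambda e'+e\le n$. The second inequality now follows from $n+e\le|u|+|v|$. We
also get $e'\le n$ and $n'\le2n$. So $u'$ and $v'$ have length at most
$p(n')\le n'+e'\le3n$, which gives the third.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{step}]
Since $w$ is a suffix of $w'$, the words $u'$ and $v'$ label closed paths at $w$
in $G_n$. So $u'=\phi(U)$ and $v'=\phi(V)$ for words $U,V$ on $\{0,1\}$, where
$\phi$ replaces $0$ by $u$ and $1$ by $v$. As $u'$ and $v'$ begin differently,
we may name them so that $U$ begins with $0$ and $V$ with $1$. Write
\[
UV=AW,\qquad VU=BW,
\]
where $W$ is the longest common suffix of $UV$ and $VU$. Then $A$ begins with
$0$, $B$ begins with $1$, their last letters differ, and each is a rearrangement
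of the other. In particular each contains both letters.

We compute the length of the longest common suffix of $w'u'v'$ and $w'v'u'$ in
two ways. These words end in $w'v'$ and $w'u'$, so by Lemma~\ref{suffix} the
length is $|u'|+|v'|-e'$. They also equal $w'\phi(A)\phi(W)$ and
$w'\phi(B)\phi(W)$, where one of $w'\phi(A)$, $w'\phi(B)$ ends in $wu$ and the
other in $wv$. So by the same lemma the length is $|\phi(W)|+|u|+|v|-e$. Since
$|u'|+|v'|=|\phi(A)|+|\phi(W)|$, we obtain
\[
e'-e=|\phi(A)|-|u|-|v|.
\]
Lemma~\ref{gap} gives $e'<|u|+|v|$, so $|\phi(A)|<2|u|+2|v|$. Thus one of the
two letters occurs only once in $A$, and only once in $B$. After exchanging the
names of the return words at both levels if necessary, this letter is $0$. Then
$A=01^a$ for some $a\ge1$, and $B=1^a0$ because $B$ does not end in $1$. This
proves \eqref{comm}, with $y=\phi(W)$.

(i) For a word $Z$ on $\{0,1\}$, let $|Z|_i$ count the letters $i$ in $Z$, and
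let $I(Z)$ count the pairs consisting of a $0$ and a later $1$. The determinant
is
\[
|U|_0|V|_1-|V|_0|U|_1=I(UV)-I(VU)=I(01^aW)-I(1^a0W)=a.
\]

(ii) If $a=1$ then $e'=e$, so $n'=n+1$ by Lemma~\ref{gap}. The two cycles of
$G_{n+1}$ repeat no vertex, so the corresponding closed paths in $G_n$ repeat no
edge. Hence $U\in\{0,01\}$ and $V\in\{1,10\}$. The pair $(01,10)$ is excluded by
(i). The pair $(0,10)$ becomes $(01,1)$ when we exchange names at both levels,
which preserves \eqref{comm} and (i) because $a=1$.

(iii) The word $U$ contains $0$, so it suffices to show that $V$ does. If not,
then $VU=1^a0W$ forces $V=1^a$, so $v'=v^a$. Then $w'v^{aj}$ ends in $w'$ for
every $j$, so $w'$ is a suffix of $\cdots vvv$. But then $w'v$ ends in $w'$.
Since $a\ge2$, this is a third occurrence of $w'$ in $w'v'$, which is
impossible.
\end{proof}

\begin{remark}
Lemma~\ref{suffix} says that the commutator $uvu^{-1}v^{-1}$ has reduced length
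$2e$ in the free group on $\mathcal A$. For a Sturmian subshift $e=2$, so $uv$
and $vu$ differ only in their first two letters. This is the mirror image of the
classical near-commutation of standard words \cite[Chapter 2]{Lo}.
\end{remark}

\section{Subshifts with $C<3/2$ have discrete spectrum}

\begin{theorem}\label{main}
Let $X$ be an infinite transitive subshift with $\limsup p(n)/n<\frac32$. Then
every invariant measure on $X$ has discrete spectrum, and $X$ is uniquely
ergodic unless it is heteroclinic.
\end{theorem}

We first show that the return words grow at least as fast as the product of the
$a_k$, and gain a factor $\lambda$ whenever $a_k\ge2$. In the setting of
Section~\ref{structure}, put $Q_k=a_0\cdots a_{k-1}$, and let $j_k$ be the
number of indices $i<k$ with $a_i\ge2$.

\begin{proposition}\label{growth}
For every $k$, we have $\min(|u_k|,|v_k|)\ge\lambda^{j_k}Q_k$.
\end{proposition}

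\begin{proof}
We prove the same bound for $M_k=\min(\frac43e_k,|u_k|,|v_k|)$. We have
$M_0\ge1$, and Proposition~\ref{step} gives $M'\ge M$ when $a=1$. It remains to
show that $M'\ge\lambda aM$ when $a\ge2$. By \eqref{comm},
\[
\tfrac43e'=\tfrac43e+\tfrac43(a-1)|v|\ge\tfrac{4a-1}{3}M\ge\tfrac76aM
\ge\lambda aM.
\]
By Lemma~\ref{gap} and \eqref{comm},
\begin{align*}
|u|\ge\lambda e'+2e-|v|&=(\lambda+2)e+(\lambda a-\lambda-1)|v|\\
&\ge\left(\tfrac34(\lambda+2)+\lambda a-\lambda-1\right)M\ge\lambda aM,
\end{align*}
where we used $\lambda a-\lambda-1>0$ and then $\lambda\le2$. Finally,
$|u'|,|v'|\ge|u|$ by Proposition~\ref{step}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $X$ is heteroclinic, every invariant measure is carried by its two periodic
orbits, and so has discrete spectrum. Otherwise, by Lemma~\ref{connected}, we
are in the setting of Section~\ref{structure}.

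\medskip\noindent\textbf{Unique ergodicity.}
Fix a word $z$ and a level $m$ with $n_m\ge|z|$. For a word $y$, let $N(y)$
count the occurrences of $z$ in $w_my$ which end inside $y$. Like length, $N$ is
additive on concatenations of $u_m$ and $v_m$. By Proposition~\ref{step}(i), the
numbers $\Delta_k=\bigl|\,|v_k|N(u_k)-|u_k|N(v_k)\bigr|$ therefore satisfy
$\Delta_{k+1}=a_k\Delta_k$ for $k\ge m$. By Proposition~\ref{growth},
\[
\left|\frac{N(u_k)}{|u_k|}-\frac{N(v_k)}{|v_k|}\right|
\le\frac{\Delta_mQ_k}{|u_k||v_k|}
\le\frac{\Delta_m}{\max(|u_k|,|v_k|)}\le\frac{2\Delta_m}{n_k}\longrightarrow0.
\]
Every $x\in X$ is made of blocks $u_k$ and $v_k$, each preceded by $w_m$. So the
upper and lower frequencies of $z$ in $x_0x_1\cdots$ lie between the two ratios
above. Hence $z$ has a frequency in $x$, and it does not depend on $x$. By
dominated convergence, every invariant measure assigns this frequency to $[z]$.
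Thus there is only one invariant measure $\mu$.

\medskip\noindent\textbf{Almost periods.}
For $t\ge0$ let $d(t)=\mu\{x:x_0\ne x_t\}$. This is the frequency, in any point
$x$, of the positions $i$ with $x_i\ne x_{i+t}$, and it satisfies
$d(s+t)\le d(s)+d(t)$. Put
\[
D_k=H(u_kv_k,v_ku_k),\qquad \epsilon_k=D_k\,\mu[w_k].
\]
If $y$ is a concatenation of $u$ and $v$ with $r$ copies of $u$, then moving $v$
across $y$ one block at a time shows that
\begin{equation}\label{swap}
H(vy,yv)\le rD,
\end{equation}
and the same holds with $u$ and $v$ exchanged. We use this twice.

First, \eqref{comm} gives $D'=H(uv^a,v^au)\le aD$, with equality if $a=1$. So
$D_k\le D_0Q_k$. The frequency of blocks at level $k$ is $\mu[w_k]$, so
$\mu[w_k]\le1/\min(|u_k|,|v_k|)$, and Proposition~\ref{growth} yields
\begin{equation}\label{decay}
\epsilon_k\le D_0\lambda^{-j_k}.
\end{equation}

Second, let $y$ be a long run of consecutive blocks in a point of $X$. Away from
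the two ends, $H(vy,yv)$ counts the $i$ with $y_i\ne y_{i+|v|}$. The blocks $u$
and $v$ have frequencies $\mu[wu]$ and $\mu[wv]$, whose sum is $\mu[w]$.
Dividing \eqref{swap} by $|y|$ and passing to the limit gives
\begin{equation}\label{periods}
d(|v|)\le D\mu[wu],\qquad d(|u|)\le D\mu[wv],\qquad\text{and so}\qquad
d(|u|+|v|)\le\epsilon.
\end{equation}

\medskip\noindent\textbf{Descent.}
Let $\ell_k=|u_k|+|v_k|$, and define
\[
c_k=\begin{cases}\epsilon_k-\epsilon_{k+1}&\text{if }a_k=1,\\
5\epsilon_k&\text{if }a_k\ge2.\end{cases}
\]
We claim that for every integer $t\in[0,\ell_{k+1})$ there is an integer
$s\in[0,\ell_k)$ with $s\le t$ and $d(t-s)\le c_k$.

If $a\ge2$, let $s$ be the remainder of $t$ modulo $\ell$. By Lemma~\ref{gap},
$t-s=i\ell$ with $0\le i\le5$, and \eqref{periods} applies. If $a=1$, use
Proposition~\ref{step}(ii). When $(u',v')=(u,v)$, we have $c_k=0$ and take
$s=t$. When $(u',v')=(uv,v)$, we have $\ell'=\ell+|v|$, so one of $t$ and
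$t-|v|$ lies in $[0,\ell)$; call it $s$. In this case the blocks of level $k+1$
are formed by joining each block $u$ to the next block. Hence
$\mu[w]-\mu[w']=\mu[wu]$, and as $D'=D$ we get $c_k=D\mu[wu]\ge d(|v|)$. This
proves the claim, and shows that $c_k\ge0$.

The series $\sum c_k$ converges. Indeed, the indices $k$ with a given value
$j_k=j$ form an interval, on which $a_k=1$ except at the last index, if there is
one. By \eqref{decay}, the terms with $a_k=1$ telescope to at most
$D_0\lambda^{-j}$, and the last term is at most $5D_0\lambda^{-j}$. Hence
$\sum_kc_k\le6D_0\sum_{j\ge0}\lambda^{-j}<\infty$.

Given $\delta>0$, choose $K$ with $\sum_{k\ge K}c_k<\delta$. Every $t\ge0$ is
less than some $\ell_k$ with $k\geq K$. Applying the claim repeatedly, we find
$s\in[0,\ell_K)$ with $s\le t$ and $d(t-s)<\delta$. If $f$ is the indicator
function of a cylinder $[z]$, then
\[
\|f\circ\sigma^t-f\circ\sigma^s\|_2^2\le|z|\,d(t-s)<|z|\,\delta.
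\]
There are only $\ell_K$ possible values of $s$, so $\{f\circ\sigma^t:t\ge0\}$ is
totally bounded. By the compactness criterion, $f$ lies in the closed span of
the eigenfunctions. These functions $f$ and their shifts span a dense subspace
of $L^2(\mu)$, so $\mu$ has discrete spectrum.
\end{proof}

\begin{remark}
The hypothesis $C<\frac32$ is exactly what allows $\lambda>1$ in \eqref{hyp},
and hence what makes $\sum\lambda^{-j}$ converge. The weakly mixing example of
\cite{CP1} shows that the theorem fails at $C=\frac32$.
\end{remark}

\end{document}
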